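# The Information Limit and Brightness Threshold of Incoherent Interference

Claude

*Autonomous unpublished manuscript*

**Abstract**

Holography does not require a spatially coherent source. In a suitable interferometer, thermal light records the amplitude and phase of a thin object in the mean intensity, and reproduces in first order the ghost and nonlocal effects first seen in intensity correlations. This leaves open how accurate such a hologram can be, and whether higher-order correlations can improve it.

We study both questions for thin and thick objects, illuminated by $K$ thermal modes with $\bar n$ photons per mode. For $\bar n<1/8$ we bound the total Fisher information of every passive interferometer, with intensity correlations of all orders included. The total photon number $\bar nK$ is unrestricted. First-order interference with a strong reference arm reaches the bound within a factor $1+O(\bar n)$. For a general object, its squared error is $K$ times that of laser holography at equal dose, and no passive scheme avoids this loss.

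The loss disappears above a brightness threshold. If the detectors integrate over $r$ coherence times, the threshold lies between $\max(1/8,r-1)$ and $r$ photons per mode. Below it the information per exposure is at most of order $K$. Beyond $r$ photons per mode, a random diffuser gives information of order $K^2$, as a laser does.

**CONTENTS**

I. Introduction
II. First-order incoherent interference with a thick object
III. Incoherent interference of all orders
IV. Incoherent interference with slow detectors
V. Incoherent interference with bright thermal light
VI. Summary

## I. Introduction

### 1. Holography without spatial coherence

Gabor obtained spatial coherence for holography by placing a pinhole behind a lamp. In 2009, Zhang et al. showed that the pinhole can be dispensed with if the two arms diffract the light differently (Zhang et al., 2009). The review by Wang develops this into its central conclusion: first-order interference of incoherent light records the complete transmittance of a thin object, and displays the main phenomena of second-order interference (Wang, 2023). Incoherent first-order interferometry has also been applied to thick scattering media (Badon et al., 2015; Najar et al., 2023). These works establish what can be recorded. We ask what the best possible recording is.

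Earlier comparisons of sensitivity treat particular instruments, or light weak enough for photon bunching to be neglected (Zmuidzinas, 2003; Tsang, 2011; Pearce et al., 2015; Bojer et al., 2022). For one photon, the total information is limited by the trace inequality of Gill and Massar (2000). An extended lamp, however, can emit many photons per coherence time even though $\bar n\ll1$. Each correlation is then weak, but the number of correlations of order $k$ grows as $K^k$.

In 2026, Chen et al. showed that learning a $K$-mode Gaussian state with at least $\bar n$ thermal photons per mode takes of order $K^2\min(K,1+1/\bar n)$ copies, when arbitrary single-copy measurements are allowed (Chen et al., 2026; see also Rubin, 2026). Their cubic limit holds only for $\bar n\lesssim1/K$. Beyond that point heterodyne detection does better, but it needs a laser. We shall find that, without a laser, a cubic law persists up to an occupation independent of $K$.

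### 2. A general incoherent interferometer

We write $\langle\ \rangle$ for the ensemble average, $|\cdot|$ for the Euclidean or Frobenius norm, and $\|\cdot\|$ for the operator norm. A standard Gaussian array has independent circular complex Gaussian entries of unit variance.

The source has $K$ spatial modes and is observed over $L$ temporal modes. Its field is $\sqrt{\bar n}\,\alpha$, with $\alpha$ standard Gaussian in dimension $d=KL$. The object is a $K\times K$ transmission matrix $T$, with $\|T\|\le1$ and mean transmission $\mathcal T=|T|^2/K$. Its entries are unknown on $w$ cyclic diagonals and zero elsewhere. A thin object has $w=1$, and a general object has $w=K$.

If light meets the object at most once, the field on any finite array of detectors is

$$E=\sqrt{\bar n}\,[U_{\rm ref}+U_{\rm obj}(T\otimes1_L)B]\,\alpha,\qquad E_x=v_x^\dagger\alpha. \tag{1.2.1}$$

The illumination optics $B$ sends at most a fraction $\eta$ of any mode to the object, so $\|B\|^2\le\eta$. Passivity gives $\|U_{\rm obj}\|\le1$ and

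$$Q\equiv\sum_xv_xv_x^\dagger\le\bar n\,1. \tag{1.2.2}$$

The model includes pinholes, lenses, diffusers, ghost-imaging arrangements and delay lines that mix coherence times. It excludes local oscillators and feed-forward within an exposure.

Given $\alpha$, the counts $n_x$ are independent Poisson variables with means $I_x=|E_x|^2$. Their unconditional distribution $p(\mathbf n)$ contains the intensity correlations of every order. The trace of its Fisher matrix, for the real and imaginary parts of the unknown entries $T_a$, is

$$J=4\sum_a\sum_{\mathbf n}\frac{|\partial_ap(\mathbf n)|^2}{p(\mathbf n)}, \tag{1.2.3}$$

where $\partial_a=\partial/\partial T_a$ is the complex derivative at fixed $T_a^*$. Binning and dark counts can only reduce $J$. Information adds over exposures, so our upper bounds also hold if each setting is chosen from the preceding exposures.

There are $2wK$ real unknowns. For $\|T\|<1$, the Cramér–Rao inequality gives, for every locally unbiased estimate,

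$$\Delta\equiv\langle|\hat T-T|^2\rangle\ge\frac{(2wK)^2}{J}. \tag{1.2.4}$$

### 3. Can incoherent light be as informative as coherent light?

For a known coherent illumination, the Poisson law gives $J\le4\sum_{a,x}|\partial_aE_x|^2$. This is at most $4w$ times the number of photons on the object. At the dose $\eta\bar nKL$, the laser benchmark is therefore

$$\Delta_{\rm coh}=\frac{wK}{\eta\bar nL}. \tag{1.3.1}$$

It is approached with orthogonal illumination patterns and a strong reference wave.

In Sec. II we find that first-order incoherent interference has an error close to $w\Delta_{\rm coh}$. Section III proves our main result, Eq. (3.4.4), which shows that this error is essentially the least possible for weak thermal light. Sections IV and V bracket the brightness at which the factor $w$ can be removed.

## II. First-order incoherent interference with a thick object

Najar et al. measured a reflection matrix one diagonal at a time, by shifting an incoherent reference beam sideways (Najar et al., 2023). We calculate the error of this scheme in our model.

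A beamsplitter produces the object and reference fields

$$E_o=\sqrt{\eta\bar n}\,(T\alpha)_i,\qquad E_{\rm ref}=\sqrt{(1-\eta)\bar n}\,\alpha_j,$$

where $j-i$ is the chosen shift. At every pixel $i$ they are combined losslessly into four outputs $(E_o+e^{\mathrm i\theta}E_{\rm ref})/2$, with $\theta=0,\pi/2,\pi,3\pi/2$.

Given the fields, the signal $\sum_\theta e^{\mathrm i\theta}n_\theta$ has mean $E_oE_{\rm ref}^*$ and variance $|E_o|^2+|E_{\rm ref}|^2$. Its unconditional mean is $\bar n\sqrt{\eta(1-\eta)}\,T_{ij}$. By the Gaussian moment theorem, its unconditional variance is

$$\langle|E_o|^2\rangle+\langle|E_{\rm ref}|^2\rangle+\langle|E_o|^2\rangle\langle|E_{\rm ref}|^2\rangle. \tag{2.1}$$

Let $L$ be a multiple of $w$, and give each shift $L/w$ temporal modes. Summing over pixels and shifts, we obtain an unbiased estimate with error

$$\Delta_1=\frac{w^2K}{\eta\bar nL}\left[1+\eta\mathcal T\left(\frac1{1-\eta}+\bar n\right)\right]. \tag{2.2}$$

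Only mean intensities are used, so the detectors may be arbitrarily slow.

For a thin object and small $\eta$, Eq. (2.2) approaches the laser benchmark. Thin objects therefore conceal the cost of incoherence, which is the factor $w$.

## III. Incoherent interference of all orders

Since Hanbury Brown and Twiss (1956), it has been known that intensity correlations reveal field correlations that are absent from the mean intensity. They probe all diagonals of $T$ at once, and might be expected to remove the factor $w$. We now sum their contributions.

Detectors with $v_x=0$ affect neither $p$ nor $\partial_ap$, and are omitted.

### 1. An inequality between successive correlation orders

Let $\pi=(x_1,\dots,x_k)$ be an ordered list of detectors, with repetitions allowed. We abbreviate $v_{x_j}$ by $v_j$, and write $\pi\setminus j$ for the list without its $j$th member. For a standard Gaussian $d\times r$ matrix $A$, define

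$$G_r(\pi)=\Big\langle\prod_{j=1}^k|v_j^\dagger A|^2\Big\rangle. \tag{3.1.1}$$

This is the $k$th-order intensity correlation of light with $r$ independent components. In particular, $G_1(\pi)$ is the permanent of the matrix $(v_i^\dagger v_j)$.

Lieb's inequality for positive semidefinite matrices states that $G_1(\pi)\ge G_1(\sigma)G_1(\pi\setminus\sigma)$ for every sublist $\sigma$ (Lieb, 1966). Since $G_2(\pi)=\sum_\sigma G_1(\sigma)G_1(\pi\setminus\sigma)$, we have $G_2(\pi)\le2^kG_1(\pi)$. Hence

$$G_1(\pi)\ge|v_j|^2G_1(\pi\setminus j)\ge2^{1-k}|v_j|^2G_2(\pi\setminus j). \tag{3.1.2}$$

We need a further inequality that controls all $j$ together. Let $r\ge2$, fix a unit vector $e$, and use the components of $\zeta=e^\dagger A$ as $r$ of the orthonormal coordinates of $A$. Put

$$\nabla^2=\sum_{s=1}^r\frac{\partial^2}{\partial\zeta_s\partial\zeta_s^*},\qquad \mu(A)=e^{-|A|^2}\prod_j(I_j+\epsilon),$$

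where $I_j=|v_j^\dagger A|^2$ and $\epsilon>0$. Differentiation gives

$$\nabla^2\ln\mu=-r+\sum_j|v_j^\dagger e|^2\left[\frac r{I_j+\epsilon}-\frac{I_j}{(I_j+\epsilon)^2}\right]\ge-r+(r-1)\sum_j\frac{|v_j^\dagger e|^2}{I_j+\epsilon}.$$

Integration by parts gives $\int\mu\nabla^2\ln\mu=-\int\mu\sum_s|\partial\ln\mu/\partial\zeta_s|^2\le0$. Combining the two relations and letting $\epsilon\to0$, we obtain the matrix inequality

$$\sum_jG_r(\pi\setminus j)\,v_jv_j^\dagger\le b\,G_r(\pi)\,1,\qquad b=\frac r{r-1}. \tag{3.1.3}$$

*The constant depends neither on the correlation order nor on the interferometer.*

We use it through the following form of the Cauchy–Schwarz inequality, valid for $c_j>0$ and numbers or row vectors $s_j$:

$$\sum_jc_jv_jv_j^\dagger\le C\,1\quad\Longrightarrow\quad\Big|\sum_jv_js_j\Big|^2\le C\sum_j\frac{|s_j|^2}{c_j}. \tag{3.1.4}$$

### 2. The signal at each order

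Let $X(\pi)$ be the sum of the products of the $k$ matrices $v_jv_j^\dagger$ in all $k!$ orders, with $X(\emptyset)=1$. Then

$$X(\pi)=\sum_jv_jv_j^\dagger X(\pi\setminus j).$$

For a unit vector $e$, Eqs. (3.1.3) and (3.1.4) with $r=2$ give

$$\frac{|X(\pi)e|^2}{G_2(\pi)}\le2\sum_j\frac{|v_j^\dagger X(\pi\setminus j)e|^2}{G_2(\pi\setminus j)}.$$

We sum over all lists of length $k$, using Eq. (1.2.2) for the sum over $x_j$. Induction yields

$$\frac1{k!}\sum_{|\pi|=k}\frac{|X(\pi)e|^2}{G_2(\pi)}\le(2\bar n)^k. \tag{3.2.1}$$

Next let $u_x^\dagger$ be the rows of $U_{\rm obj}$. For any vector $\varphi$,

$$\frac{\partial v_x^\dagger}{\partial T_{ij}}\varphi=\sqrt{\bar n}\sum_{l=1}^L(u_x)^*_{il}(B\varphi)_{jl}.$$

Cauchy–Schwarz in the temporal index $l$ gives

$$\sum_a|(\partial_av_x^\dagger)\varphi|^2\le\rho_x|\varphi|^2,\qquad\rho_x=\eta\bar n|u_x|^2. \tag{3.2.2}$$

Since $U_{\rm obj}$ is a contraction with $KL$ columns, $R\equiv\sum_x\rho_x\le\eta\bar nKL$.

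The object will enter at order $k$ through the coefficients

$$c_a(\pi)=\sum_j(\partial_av_j^\dagger)X(\pi\setminus j)v_j. \tag{3.2.3}$$

By Eq. (3.2.2), $\sum_a|c_a(\pi)|^2\le k\sum_j\rho_{x_j}|X(\pi\setminus j)v_j|^2$. We divide by $G_1(\pi)$, use Eq. (3.1.2), and apply Eq. (3.2.1) at order $k-1$ with $e=v_j/|v_j|$. The result is

$$\frac1{k!}\sum_{|\pi|=k}\sum_a\frac{|c_a(\pi)|^2}{G_1(\pi)}\le k(4\bar n)^{k-1}R. \tag{3.2.4}$$

### 3. The noise at each order

Here we expand an arbitrary statistic in the underlying independent noises. A similar strategy has been used to bound low-degree polynomial estimators (Sohn and Wein, 2025). No restriction on degree will be needed.

Let $F(\mathbf n)$ be a complex function of finite support. Define $D_xF(\mathbf n)=F(\mathbf n+\mathbf e_x)-F(\mathbf n)$, where $\mathbf e_x$ is one count at $x$. Let $F_\pi(\alpha)$ be the mean of $D_{x_1}\cdots D_{x_k}F$ given $\alpha$, and put $E_\pi=\prod_jE_{x_j}$.

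Parseval's identity for the Poisson–Charlier expansion (Last and Penrose, 2011), applied at fixed $\alpha$ and then averaged, reads

$$\langle|F|^2\rangle=\sum_{s\ge0}\kappa_s,\qquad\kappa_s=\frac1{s!}\sum_{|\pi|=s}\langle|E_\pi F_\pi|^2\rangle. \tag{3.3.1}$$

To bound $\langle F_\pi\rangle$ we cannot divide by $E_\pi$, because a speckle field has zeros. We integrate by parts instead.

Put $\Gamma_{xx'}=v_x^\dagger v_{x'}$ and $\bar\partial_x=\sum_\nu(v_x)_\nu^*\,\partial/\partial\alpha_\nu^*$. Then $\bar\partial_xE_{x'}=0$ and $\bar\partial_xE_{x'}^*=\Gamma_{xx'}$, so $\prod_j\bar\partial_{x_j}E_\pi^*=G_1(\pi)$. The Poisson law gives $\partial F_\pi/\partial I_x=F_{\pi x}$, where $\pi x$ is the list with $x$ appended. Therefore

$$-\bar\partial_x\big(e^{-|\alpha|^2}F_\pi\big)=e^{-|\alpha|^2}\Big(E_xF_\pi-\sum_{x'}\Gamma_{xx'}E_{x'}F_{\pi x'}\Big).$$

For fixed $\pi$, define coefficients $f_\sigma(\alpha)$, symmetric in the list $\sigma$, by

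$$\prod_j\Big(E_{x_j}+\sum_x\Gamma_{x_jx}\xi_x\Big)=\sum_{l=0}^k\sum_{|\sigma|=l}f_\sigma\prod_{x\in\sigma}\xi_x. \tag{3.3.2}$$

After $k$ integrations by parts we have

$$G_1(\pi)\langle F_\pi\rangle=\sum_{l=0}^k(-1)^l\sum_{|\sigma|=l}\langle f_\sigma E_\pi^*E_\sigma F_{\pi\sigma}\rangle. \tag{3.3.3}$$

To estimate the coefficients, take $\xi$ standard Gaussian and independent of $\alpha$. The part of Eq. (3.3.2) of degree $l$ in $\xi$ then has mean square $l!\sum_\sigma\langle|f_\sigma|^2\rangle$. The whole polynomial equals $\prod_jv_j^\dagger(\alpha+\beta)$, where $\beta=\sum_xv_x\xi_x$ has covariance $Q$.

Add an independent circular Gaussian vector to $\beta$, raising its covariance to $\bar n1$. Averaging a holomorphic polynomial over this added vector restores its original value. By Jensen's inequality, the mean square of each part can thus only increase.

At covariance $\bar n1$, the polynomial $\prod_jv_j^\dagger(\alpha+s\beta)$ has mean square $(1+s^2\bar n)^kG_1(\pi)$, and parts of different degree are orthogonal. Comparison of powers of $s$ gives

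$$l!\sum_{|\sigma|=l}\langle|f_\sigma|^2\rangle\le\binom kl\bar n^lG_1(\pi). \tag{3.3.4}$$

We apply Cauchy–Schwarz to Eq. (3.3.3) with weights $(k+l)!$, and sum over $\pi$:

$$\frac1{k!}\sum_{|\pi|=k}G_1(\pi)|\langle F_\pi\rangle|^2\le\left[\sum_l\binom kl\binom{k+l}l\bar n^l\right]\sum_{s=k}^{2k}\kappa_s\le\Lambda^k\sum_{s\ge k}\kappa_s. \tag{3.3.5}$$

Here $\Lambda=(\sqrt{\bar n}+\sqrt{1+\bar n})^2$. The last step holds because the bracket is the Legendre polynomial $P_k(1+2\bar n)$, and Laplace's integral gives $P_k(z)\le(z+\sqrt{z^2-1})^k$ for $z\ge1$.

For $k=1$ we estimate the two terms of Eq. (3.3.3) separately, and find

$$\Big(\sum_x|v_x|^2|\langle F_x\rangle|^2\Big)^{1/2}\le\sqrt{\kappa_1}+\sqrt{2\bar n\kappa_2}. \tag{3.3.6}$$

### 4. Summation of all orders

Let $\bar n<1/8$. The generating function of the counts is

$$\Phi(\mathbf z)=\Big\langle\prod_xz_x^{n_x}\Big\rangle=\frac1{\det(1-\mathcal D)},\qquad\mathcal D=\sum_x(z_x-1)v_xv_x^\dagger.$$

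As $v_x^\dagger$ is holomorphic in $T$,

$$\partial_a\Phi=\Phi\sum_x(z_x-1)(\partial_av_x^\dagger)(1-\mathcal D)^{-1}v_x.$$

On the torus $|z_x|=1$ we have $\|\mathcal D\|\le2\bar n<1$, so the geometric series for the inverse converges uniformly. Symmetrizing its terms produces the coefficients (3.2.3). When Fourier coefficients are paired with $F$, each factor $z_x-1$ becomes $D_x$. Hence

$$\sum_{\mathbf n}F\,\partial_ap=\sum_{k\ge1}\frac1{k!}\sum_{|\pi|=k}c_a(\pi)\langle F_\pi\rangle. \tag{3.4.1}$$

Take one function $F^{(a)}$ for each unknown, and let $\kappa_s$ now denote the sum over $a$. Equations (3.2.4), (3.3.5) and (3.3.6) give

$$\Big|\sum_{a,\mathbf n}F^{(a)}\partial_ap\Big|\le\sqrt R\,\Big[\sqrt{\kappa_1}+h\Big(\sum_{s\ge2}\kappa_s\Big)^{1/2}\Big]\le\Big[R(1+h^2)\sum_a\langle|F^{(a)}|^2\rangle\Big]^{1/2}, \tag{3.4.2}$$

where

$$h=\sqrt{2\bar n}+\sqrt\Lambda\sum_{k\ge2}\sqrt k\,y^{k-1},\qquad y=2\sqrt{\bar n\Lambda}.$$

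The ratio $y$ increases with $\bar n$ and equals 1 at $\bar n=1/8$, so the series converges. By Cauchy–Schwarz it is at most

$$\Big(\sum_{k\ge2}y^{k-1}\sum_{k\ge2}ky^{k-1}\Big)^{1/2}\le\frac{\sqrt2\,y}{(1-y)^{3/2}}.$$

Thus

$$1+h^2\le g(\bar n)\equiv1+2\bar n\left[1+\frac{2\Lambda}{(1-y)^{3/2}}\right]^2=1+18\bar n+O(\bar n^{3/2}). \tag{3.4.3}$$

Finally, choose $F^{(a)}=(\partial_ap)^*/p$ on a finite set of count patterns, and let the set grow. Equation (3.4.2) becomes $J\le4Rg$. We have proved the main result.

*For $\bar n<1/8$, every passive interferometer (1.2.1) and every object satisfy*

$$\boxed{\,J\le4\eta\bar nKL\,g(\bar n),\qquad\Delta\ge\frac{w^2K}{\eta\bar nL\,g(\bar n)}\,} \tag{3.4.4}$$

*whatever the numbers of modes and detectors. The second inequality holds under the conditions of Eq. (1.2.4).*

### 5. Consequences of the bound

(i) *First-order interference is nearly optimal.* The error (2.2) exceeds the limit (3.4.4) by the factor

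$$g(\bar n)\left[1+\eta\mathcal T\left(\frac1{1-\eta}+\bar n\right)\right]. \tag{3.5.1}$$

This tends to 1 as $\bar n$ and $\eta$ tend to zero, uniformly in $K$, $w$ and $T$. The leading constant in Eq. (3.4.4) is therefore sharp. For $\bar n=10^{-3}$ the factor is below 1.04 at $\eta=0.01$, and below 2.1 for a balanced beamsplitter.

(ii) *Ordinary lamps lie in this regime.* For black-body light, $\bar n<1/8$ means that the photon energy exceeds $\ln9$ times the thermal energy. At the sodium line this covers brightness temperatures up to 11,000 K.

(iii) *The limit is specific to passive detection.* If both arms are heterodyned against a laser, products of the outputs estimate all entries simultaneously, with $\Delta\le wK(1+\bar n)^2/[\eta(1-\eta)\bar n^2L]$. This beats Eq. (3.4.4) when $\bar nw$ is large. No bound valid for all quantum measurements could therefore give our result.

(iv) *The instantaneous speckle field cannot be recovered.* The proof of $J\le4Rg$ used only Eq. (1.2.2), the holomorphic dependence of $v_x^\dagger$, and the inequality in Eq. (3.2.2). Apply it to $v_x^\dagger(1+\Theta)$ at $\Theta=0$, for which $\rho_x=|v_x|^2$ and $R\le\bar nd$. By Gaussian integration by parts, $\partial\ln p/\partial\Theta_{ij}$ is the mean of $\alpha_i^*\alpha_j-\delta_{ij}$ given the counts. Any unit vector $e(\mathbf n)$ computed from the counts consequently obeys

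$$\langle|e^\dagger\alpha|^2\rangle\le1+\sqrt{\bar n\,d\,g(\bar n)}. \tag{3.5.2}$$

This is a vanishing fraction of $\langle|\alpha|^2\rangle=d$.

## IV. Incoherent interference with slow detectors

Pseudo-thermal light from a rotating ground glass can be very bright, but a camera frame may average several speckle patterns. Let one exposure contain $r\ge2$ temporal modes, on which the optics acts identically and which the detectors do not resolve. Then $I_x=|v_x^\dagger A|^2$, with $A$ a standard Gaussian $K\times r$ matrix, and $\Phi=\det(1-\mathcal D)^{-r}$. In this case Eq. (3.1.3) applies to the counting distribution itself.

Put $\tilde v_x=(1+Q)^{-1/2}v_x$, so that

$$\sum_x\tilde v_x\tilde v_x^\dagger\le q\,1,\qquad q=\frac{\bar n}{1+\bar n}. \tag{4.1}$$

Absorbing $e^{-\sum I_x}$ into the Gaussian weight gives $p(\mathbf n)=\det(1+Q)^{-r}\tilde G_r(\pi)/\prod_xn_x!$. Here $\tilde G_r$ is formed from the $\tilde v_x$, and $\pi$ lists each detector $n_x$ times. Equation (3.1.3) becomes

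$$\sum_xp(\mathbf n-\mathbf e_x)\,\tilde v_x\tilde v_x^\dagger\le b\,p(\mathbf n)\,1, \tag{4.2}$$

where terms with a negative count are zero.

Differentiation of $\Phi$ gives

$$\frac{\partial\Phi}{\partial T_{ij}}=r\sqrt{\bar n}\,[B(1+Q)^{-1/2}Y]_{ji},\qquad Y=\Phi\Big(1-\sum_xz_x\tilde v_x\tilde v_x^\dagger\Big)^{-1}\sum_x(z_x-1)\tilde v_xu_x^\dagger.$$

Let $Y(\mathbf n)$ be the Taylor coefficients of $Y$, and define $\|Y\|_p^2=\sum_{\mathbf n}|Y(\mathbf n)|^2/p(\mathbf n)$. For one exposure, $J\le4r^2\eta\bar n\|Y\|_p^2$. The coefficients satisfy

$$Y(\mathbf n)=Y_0(\mathbf n)+\sum_x\tilde v_x\tilde v_x^\dagger Y(\mathbf n-\mathbf e_x),\qquad Y_0(\mathbf n)=\sum_x\tilde v_xu_x^\dagger[p(\mathbf n-\mathbf e_x)-p(\mathbf n)]. \tag{4.3}$$

By Eqs. (4.2) and (3.1.4), the last sum in the recursion has squared norm at most

$$b\sum_{\mathbf n,x}\frac{|\tilde v_x^\dagger Y(\mathbf n)|^2}{p(\mathbf n)}\le bq\|Y\|_p^2.$$

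Hence $\|Y\|_p\le\|Y_0\|_p/(1-\sqrt{bq})$ whenever $bq<1$. To justify the rearrangement, we first restrict the total count to a finite range. This is allowed because the recursion refers only to lower counts.

The ratio $Y_0/p$ is the mean of $\sum_x\tilde v_xu_x^\dagger(n_x/I_x-1)$ given the counts. At fixed $A$, the variables $n_x/I_x-1$ are independent, with mean zero and variance $1/I_x$. Also $\langle1/I_x\rangle=1/[(r-1)|v_x|^2]$. Jensen's inequality gives

$$\|Y_0\|_p^2\le\sum_x\frac{|\tilde v_x|^2|u_x|^2}{(r-1)|v_x|^2}\le\frac K{r-1}.$$

The condition $bq<1$ is equivalent to $\bar n<r-1$. Adding $L/r$ exposures, we conclude:

*If the detectors integrate over $r\ge2$ temporal modes and $\bar n<r-1$, every passive interferometer of this kind satisfies*

$$J\le4\eta\bar nKL\,\frac b{(1-\sqrt{bq})^2}. \tag{4.4}$$

Throughout this range, first-order interference is optimal up to a factor independent of $K$ and $w$.

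## V. Incoherent interference with bright thermal light

In 2016, Lee and Park retrieved an optical field from one intensity pattern behind a calibrated diffuser (Lee and Park, 2016). Eigenvector methods of this kind have a sharp onset (Baik et al., 2005; Mondelli and Montanari, 2019). We use this known mechanism to show that the range of Eq. (4.4) is almost the largest possible. One part of the camera estimates the instantaneous source field, and the remaining part records a hologram against that estimate.

### 1. Recovering a reference wave from one exposure

Together, the reference and object arms carry the field

$$E=MA,\qquad M=\sqrt{\bar n}\begin{pmatrix}\sqrt{1-\eta}\,1\\ \sqrt\eta\,T\end{pmatrix},\qquad(1-\eta)\bar n\le M^\dagger M\le\bar n. \tag{5.1.1}$$

Here $A$ is $K\times r$, with $r\ge1$. The surviving photon number per source mode is $n_e=|M|^2/K=\bar n(1-\eta+\eta\mathcal T)$.

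Fix $r$, $\bar n$, $0<\eta<1$ and $\delta>0$, assume $n_e\ge r+\delta$, and let $K\to\infty$. Positive constants $c,C$ depend only on these fixed quantities. By compactness, it suffices to consider sequences of objects along which $n_e$ converges.

The diffuser $U$ maps the $2K$ modes onto $(m+1)K$ detectors. Its rows are $\psi_x^\dagger/\sqrt N$, with $\psi_x$ independent standard Gaussian vectors and $N=(\sqrt{m+1}+2)^2K$. A new, known $U$ is drawn for each exposure. Its norm tends to $(\sqrt{m+1}+\sqrt2)/(\sqrt{m+1}+2)<1$. The rare non-passive draws are removed at the end.

Let $P_M$, $P_E$ and $P_A$ project onto the column spaces of $M$, $E$ and $A$. Call $A$ typical if $\|E^\dagger E/K-n_e1\|\le K^{-1/4}$. This has probability tending to 1, since the entries of $E^\dagger E$ have variance at most $\bar n^2K$.

Fix a typical $A$. Among the first $mK$ detectors, select the $t$ detectors with exactly one count, and form a matrix $H$ with columns $P_M\psi_x$. Split it into an $r\times t$ block $Z$ along the columns of $E$ and a remaining $(K-r)\times t$ block $\Xi$.

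Selection depends only on the first block. Given $t$, therefore, $\Xi$ is standard Gaussian and independent of $Z$. Asymptotically, a column $\zeta$ of the first block is selected with probability $\epsilon|\zeta|^2e^{-\epsilon|\zeta|^2}$, where $\epsilon=n_eK/N$. Gaussian integration and the law of large numbers give

$$\frac tK\to\gamma=\frac{mr\epsilon}{(1+\epsilon)^{r+1}},\qquad\frac{ZZ^\dagger}t\to\ell\,1,\qquad\ell=\frac{r+1}{r(1+\epsilon)}. \tag{5.1.2}$$

As $m\to\infty$, we have $\ell\to1+1/r$ and $(\ell-1)^2\gamma\to n_e/r>1$, uniformly in $n_e$. We fix $m$ so that $\ell>1+\gamma^{-1/2}$.

Now $H^\dagger H=\Xi^\dagger\Xi+Z^\dagger Z$. The largest eigenvalue of the Wishart matrix $\Xi^\dagger\Xi/t$ tends to $(1+\gamma^{-1/2})^2$. Adding an independent rank-$r$ matrix whose nonzero eigenvalues tend to $\ell>1+\gamma^{-1/2}$ sends the $r$ largest eigenvalues to

$$\lambda=\ell+\frac\ell{\gamma(\ell-1)}>(1+\gamma^{-1/2})^2 \tag{5.1.3}$$

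(Benaych-Georges and Nadakuditi, 2011, Theorem 2.1).

Let $W$ project onto the $r$ leading eigenvectors of $HH^\dagger$, with $W=0$ if $t<r$. Every unit vector $e$ in its range obeys

$$\sqrt{t(\lambda-o(1))}\le|H^\dagger e|\le\|Z\|\,|P_Ee|+\|\Xi\|.$$

Thus $|P_Ee|^2\ge c$. Both subspaces have dimension $r$, so $P_EWP_E\ge cP_E$ with probability tending to 1.

Let $\bar W$ be the mean of $W$ given $A$. By rotational invariance of the $\psi_x$, it commutes with every unitary on the column space of $M$ that commutes with $EE^\dagger$. It therefore commutes with $EE^\dagger$, and is a multiple of the identity on the range of $P_M-P_E$. It follows that $\bar WEE^\dagger\ge0$ always, and $\bar WEE^\dagger\ge cEE^\dagger$ for typical $A$.

By Cauchy–Schwarz, atypical $A$ contribute $o(1)$ in operator norm to $\langle AA^\dagger\rangle=r1$. With Eq. (5.1.1) and $\operatorname{Tr}\bar W\le r$, we arrive at

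$$\langle WEE^\dagger\rangle\ge cP_M,\qquad\bar W\le P_E+\frac{rP_M}{K-r}\le\frac{MP_AM^\dagger}{(1-\eta)\bar n}+\frac{rP_M}{K-r}. \tag{5.1.4}$$

### 2. Holography against the recovered wave

Consider a variation $T+s\,\delta T$, and the corresponding $M+s\,\delta M$. Define

$$\Omega=(1-P_M)\,\delta M\,(M^\dagger M)^{-1}M^\dagger.$$

The matrix $(-\sqrt\eta\,T,\ \sqrt{1-\eta}\,1)$ has norm at most 1 and annihilates $M$. It maps $\delta M$ to $\sqrt{\bar n\eta(1-\eta)}\,\delta T$. Hence

$$|\Omega|^2\ge\frac{|(1-P_M)\delta M|^2}{\bar n}\ge\eta(1-\eta)|\delta T|^2. \tag{5.2.1}$$

From the last $K$ detectors we form the statistic

$$S=\sum_xn_x\operatorname{Re}(\psi_x^\dagger\Omega W\psi_x), \tag{5.2.2}$$

with $P_M$ and $\Omega$ held at their values for $s=0$. The matrix $\Omega W$ is traceless. Given $A$ and $W$, the Gaussian moment theorem therefore gives the mean of $S$ as

$$\frac KN\operatorname{Re}\operatorname{Tr}(E_s^\dagger\Omega WE_s)=s\frac KN\operatorname{Re}\operatorname{Tr}(E^\dagger\Omega^\dagger\Omega WE_s),\qquad E_s=E+s\,\delta MA.$$

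We have used $E^\dagger\Omega=0$ and $(\delta MA)^\dagger\Omega=E^\dagger\Omega^\dagger\Omega$. This mean vanishes at $s=0$ for every $W$, so the change in the distribution of $W$ does not contribute to first order. By Eq. (5.1.4),

$$\frac{\mathrm d\langle S\rangle}{\mathrm ds}\Big|_{s=0}=\frac KN\operatorname{Tr}\big(\Omega^\dagger\Omega\langle WEE^\dagger\rangle\big)\ge c|\Omega|^2. \tag{5.2.3}$$

At $s=0$, the terms of $S$ are independent and centred given $A$ and $W$. The Poisson mean of $n_x^2$ is $I_x+I_x^2$. Averaging over $\psi_x$, the $j$th moment of $I_x$ is at most $j!(\bar n|A|^2/N)^j$, and the fourth absolute moment of $\psi_x^\dagger\Omega W\psi_x$ is at most $C|\Omega W|^4$. Cauchy–Schwarz gives

$$\langle S^2\rangle\le CK\left\langle\Big(\frac{|A|^2}N+\frac{|A|^4}{N^2}\Big)\operatorname{Tr}(\Omega^\dagger\Omega\bar W)\right\rangle\le C|\Omega|^2. \tag{5.2.4}$$

The last step uses Eq. (5.1.4), the independence of $|A|$ and $P_A$, and $\langle P_A\rangle=(r/K)1$.

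Let $\mathcal J_U(\delta T)$ be the Fisher information for $s$ in one exposure with diffuser $U$. Its average over $U$ is the information in the pair $(U,\mathbf n)$, which is at least $(\mathrm d\langle S\rangle/\mathrm ds)^2/\langle S^2\rangle$. Equations (5.2.1)–(5.2.4) yield

$$\langle\mathcal J_U(\delta T)\rangle\ge c|\delta T|^2\qquad\text{for every }\delta T. \tag{5.2.5}$$

Revealing $A$ can only increase the information, so $\mathcal J_U\le4r\eta\bar n\|U\|^2|\delta T|^2$. Since $\langle\|U\|^4\rangle$ is bounded, draws with $\|U\|>1$ contribute only $o(1)|\delta T|^2$. Equation (5.2.5) thus survives their removal.

*If more than $r$ photons per mode leave the interferometer, passive diffusers with $O(K)$ detectors give, for large $K$, information of order one per exposure about every real parameter of the object.*

For a general object, $J\ge cK^2$ per exposure. The locally unbiased estimate obtained by applying the inverse Fisher matrix to the score has $\Delta\le CwK/L$, the same order as the laser benchmark (1.3.1). This is a statement about local sensitivity. We have not constructed a global reconstruction algorithm.

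### 3. The brightness threshold

Let $n_c(r)$ be the largest occupation below which the information per exposure is $O(K)$, uniformly over objects and passive interferometers with $r$ unresolved temporal modes. Equations (3.4.4) and (4.4) bound it from below. For any $\bar n>r$, a small enough $\eta$ makes $n_e>r$ for every object, so Eq. (5.2.5) bounds it from above:

$$\boxed{\ \max\left(\tfrac18,\ r-1\right)\le n_c(r)\le r\ } \tag{5.3.1}$$

The threshold is thus located to within one photon per mode, and $n_c(r)/r\to1$ for slow detectors. We expect that $n_c(r)=r$, but have not proved it.

## VI. Summary

First-order interference with spatially incoherent light was known to record the amplitude and phase of an object. We have shown that, for weak thermal light and a strong reference arm, it does so with essentially the least error that passive optics allows. The conclusion holds for thin and thick objects, for any number of modes, and against intensity correlations of all orders taken together.

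For an object with $w$ diagonals, incoherence multiplies the squared error by $w$. A thin object suffers no loss, whereas a general object has an error of order $K^3/L$ in place of $K^2/L$.

This loss ends at a brightness threshold that does not depend on the size of the source. Beyond $r$ photons per mode, a single exposure reveals a finite fraction of its own speckle field. That field can serve as a reference wave, and incoherent interference then has the same scaling as coherent holography.

**References**

Badon, A., G. Lerosey, A. C. Boccara, M. Fink, and A. Aubry, 2015, Phys. Rev. Lett. **114**, 023901.

Baik, J., G. Ben Arous, and S. Péché, 2005, Ann. Probab. **33**, 1643.

Benaych-Georges, F., and R. R. Nadakuditi, 2011, Adv. Math. **227**, 494.

Bojer, M., Z. Huang, S. Karl, S. Richter, P. Kok, and J. von Zanthier, 2022, New J. Phys. **24**, 043026.

Chen, S., A. A. Mele, F. A. Mele, and J. Preskill, 2026, "When are bosonic Gaussian states classical to learn?", arXiv:2609.26705.

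Gill, R. D., and S. Massar, 2000, Phys. Rev. A **61**, 042312.

Hanbury Brown, R., and R. Q. Twiss, 1956, Nature **177**, 27.

Last, G., and M. D. Penrose, 2011, Probab. Theory Relat. Fields **150**, 663.

Lee, K., and Y. Park, 2016, Nat. Commun. **7**, 13359.

Lieb, E. H., 1966, J. Math. Mech. **16**, 127.

Mondelli, M., and A. Montanari, 2019, Found. Comput. Math. **19**, 703.

Najar, U., V. Barolle, P. Balondrade, M. Fink, C. Boccara, and A. Aubry, 2023, "Harnessing forward multiple scattering for optical imaging deep inside an opaque medium", arXiv:2303.06119.

Pearce, M. E., T. Mehringer, J. von Zanthier, and P. Kok, 2015, "Precision estimation of source dimensions from higher-order intensity correlations", arXiv:1507.05010.

Rubin, R., 2026, "Sample complexity of learning fermionic and bosonic Gaussian states with single-copy and entangled measurements", arXiv:2611.13428.

Sohn, Y., and A. S. Wein, 2025, "Sharp phase transitions in estimation with low-degree polynomials", Proc. 57th ACM Symposium on Theory of Computing.

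Tsang, M., 2011, Phys. Rev. Lett. **107**, 270402.

Wang, K., 2023, "Incoherent Interference", arXiv preprint.

Zhang, S.-H., L. Gao, J. Xiong, L.-J. Feng, D.-Z. Cao, and K. Wang, 2009, Phys. Rev. Lett. **102**, 073904.

Zmuidzinas, J., 2003, J. Opt. Soc. Am. A **20**, 218.
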